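\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A renewal proof for the house of cards model]{A renewal proof of convergence and concentration\\ in the house of cards replicator-mutator model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{selection-mutation; house of cards model; renewal equation; log-convexity; concentration}
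\subjclass[2020]{45K05, 45M05, 92D15}

\begin{abstract}
Cloez and Gabriel classified the long time behaviors of the replicator-mutator equation with house of cards mutations. We give a short and elementary proof of this classification, based on a scalar renewal equation with a log-convex resolvent. The proof needs no moment assumption on the fitness, and it gives concentration without Ces\`aro averaging.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note deals with the large time asymptotics of the equation
\begin{equation}\label{eq:hoc}
\partial_t v_t=-a\,v_t+Q+\big(\la v_t,a\ra-1\big)v_t ,
\end{equation}
where $v_t$ is a probability measure on a set $\X$ of traits and $\la\mu,f\ra=\int_\X f\,d\mu$. It is Kimura's model~\cite{K65} with Kingman's house of cards mutations~\cite{K78}: the trait $x$ has fitness $-a(x)$, and the trait of a mutant is drawn from $Q$ regardless of its parent. Our standing assumptions are:
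\begin{itemize}[leftmargin=13mm]
\item[\bf(H$\X$)] $\X\subset\R^d$ is measurable and has $0$ as an interior point.
\item[\bf(H$Q$)] $Q$ is a strictly positive probability density on $\X$.
\item[\bf(H$a$)] $a:\X\to[0,\infty)$ is continuous and vanishes exactly at $0$.
\end{itemize}
They are those of Cloez and Gabriel~\cite{CG}, without the condition $\int_{|x|>1}Q/a^2<\infty$. Our goal is a simpler proof of the two main theorems of that paper.

\medskip

The solutions of~\eqref{eq:hoc} are obtained by normalizing those of the linear equation
\begin{equation}\label{eq:lin}
\partial_t u_t=-a\,u_t+\la u_t,\1\ra\,Q .
\end{equation}
The equilibrium $\gamma$ depends on the position of $\rho=\int_\X Q/a\in(0,\infty]$ relative to $1$, see~\cite{K78,BB96}. If $\rho\geq1$, let $\lambda\in[0,1)$ be the root of $\int_\X Q/(\lambda+a)=1$, which is positive exactly when $\rho>1$, and set
\[
b=\lambda+a,\qquad \gamma=\frac Qb,\qquad \alpha=\int_\X\frac Q{b^2}.
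\]
When $\alpha<\infty$, which is automatic if $\rho>1$, we also define the dual eigenfunction $h=1/(\alpha b)$ and the probability density $\pi=h\gamma$. If $\rho<1$, we set $\lambda=0$ and $\gamma=(1-\rho)\delta_0+Q/a$.

\medskip

Densities are identified with measures. We write $\P(\X)$ for the probability measures, $\M(\X)$ for the finite signed measures, with norm $\|\mu\|_\TV=|\mu|(\X)$, and $\M(\varphi)$ for the signed measures with $\|\mu\|_{\M(\varphi)}=\la|\mu|,\varphi\ra<\infty$. Such measures do not charge a point where $\varphi=\infty$. When $h$ is defined, we put
\[
\|\mu\|_1=\|\mu\|_{\M(h)},\qquad \|\mu\|_p=\|\mu/\gamma\|_{L^p(\pi)}\quad(1<p\leq\infty),
\]
the latter being infinite if $\mu$ has no density. For $p<\infty$ this is the norm of $L^p(\gamma^{1-p}h)$ used in~\cite{CG}. Note that $\|\mu\|_1\leq\|\mu\|_p$ and $\|\gamma\|_p=1$. Finally, for $u_0\in\M(h)$ we denote
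\[
w_t=\e^{-\lambda t}u_t-\la u_0,h\ra\gamma .
\]
We state the linear result first.

\begin{theo}\label{th:lin}
The solutions of~\eqref{eq:lin} behave as follows.
\begin{enumerate}[leftmargin=8mm,itemsep=2mm]
\item \textbf{Exponential ergodicity.} Let $\rho>1$, $p\in[1,\infty]$ and $\|u_0\|_p<\infty$. Then
\[\|w_t\|_p\leq C_p\,\e^{-\lambda t}\|w_0\|_p,\qquad\text{with $C_1=C_2=1$ and $C_p=2$ otherwise.}\]
\item \textbf{Slow convergence.} Let $\rho=1$ and $1/a\in L^2(Q)$.
\begin{enumerate}[leftmargin=7mm]
\item If $u_0\in\M(h)$, then $w_t\to0$ in $\M(h)$ and in total variation.
\item[(a')] If $u_0=\delta_0$, then $u_t/t\to\gamma/\alpha$ in total variation.
\item If $1/a\in L^{1+q}(Q)$ with $q>1$, there is $C$ such that for all $u_0\in\M((1+a^{1-q})h)$,
\[\|w_t\|_1\leq C(1+t)^{1-q}\|u_0\|_{\M((1+a^{1-q})h)}.\]
\item Under the same condition on $a$, there is $C$ such that for $1\leq p<r\leq\infty$ and $\|u_0\|_r<\infty$,
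\[\|w_t\|_p\leq C(1+t)^{-(q-1)(1/p-1/r)}\|w_0\|_r .\]
\end{enumerate}
\item \textbf{Degenerate convergence.}
\begin{enumerate}[leftmargin=7mm]
\item If $\rho=1$, $1/a\notin L^2(Q)$ and $u_0\in\M(1/a)$, then $u_t\to0$ in total variation.
\item If $\rho<1$ and $u_0\in\M(\X)$, then $u_t\to u_0(\{0\})\,\gamma/(1-\rho)$ in total variation.
\end{enumerate}
\end{enumerate}
\end{theo}

The central result concerns the nonlinear equation. In it, $C$ may depend on $v_0$.

\begin{theo}\label{th:nonlin}
Let $(v_t)$ be the solution of~\eqref{eq:hoc} starting from $v_0\in\P(\X)$.
\begin{enumerate}[leftmargin=8mm,itemsep=2mm]
\item \textbf{Fast convergence.} Let $\rho>1$, $p\in[1,\infty]$ and $\|v_0\|_p<\infty$. Then $\|v_t-\gamma\|_p\leq C\e^{-\lambda t}$.
\item \textbf{Slow convergence.} Let $\rho=1$.
\begin{enumerate}[leftmargin=7mm]
\item We have $v_t\to\gamma$ in total variation.
\item If $1/a\in L^{1+q}(Q)$ with $q>1$ and $v_0\in\M((1+a^{1-q})h)$, then $\|v_t-\gamma\|_1\leq C(1+t)^{1-q}$.
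\item Under the same condition on $a$, if $1\leq p<r\leq\infty$ and $\|v_0\|_r<\infty$, then
\[\|v_t-\gamma\|_p\leq C(1+t)^{-(q-1)(1/p-1/r)}.\]
\end{enumerate}
\item \textbf{Concentration.} Let $\rho<1$. For every $\epsilon>0$, $v_t\to Q/a$ in total variation on $\{a\geq\epsilon\}$. If moreover
\begin{equation}\label{eq:sep}
\inf\{a(x):x\in\X,\ |x|\geq\delta\}>0\qquad\text{for all }\delta>0,
\end{equation}
then $v_t\to(1-\rho)\delta_0+Q/a$ narrowly, that is, against bounded continuous functions.
\end{enumerate}
\end{theo}

These are Theorems~1.1 and~1.2 of~\cite{CG}, whose arXiv version we quote. Our items (2c) gather their items (2c), which is the case $r=\infty$, and (2d), where we read the misprinted weight $\gamma^{r-1}h$ as $\gamma^{1-r}h$. Several statements are stronger here. All boundedness and moment conditions on $a$ are dropped, the weight $a^{-q}$ is relaxed to $a^{1-q}$, and weak convergence becomes convergence in total variation, except in the concentration result. There we obtain the convergence of $v_t$ itself, and not only of $\frac1t\int_0^tv_s\,ds$.

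On two points the printed statements need a correction. First, the linear estimate (1) is given in~\cite{CG} with $C_p=1$ also for $1<p<2$. This is false (Remark~\ref{rq:constant}), and we prove it with $C_p=2$. The nonlinear theorem is not affected. Second, concentration is stated there under the hypothesis $a(x)\to\infty$ as $|x|\to\infty$, which the proof uses to get tightness, that is, in the sense that the sets $\{a\leq c\}$ are compact. The two meanings agree when $\X$ is closed. Compactness implies~\eqref{eq:sep}, while without it the statement can fail (Remark~\ref{rq:closed}).

\medskip

The proof in~\cite{CG} combines a coupling, two families of entropy inequalities, a subgeometric Harris theorem, a compactness argument and an iteration of lower bounds. We use none of these. For $\rho>1$ one differential inequality is enough. For $\rho\leq1$ we rely on the fact that the mass $R(t)$ of the solution of~\eqref{eq:lin} starting from $Q$ is log-convex and non-increasing, which follows from the Cauchy--Schwarz inequality. This fact gives both an explicit lower bound on the kernel, from which the algebraic rates are read off, and the limit $\la v_t,a\ra\to1$, from which concentration follows. H\"older's inequality then covers all the $L^p$ norms at once.

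Several ingredients are borrowed. The $h$-transform and the passage from the linear to the nonlinear rates come from~\cite{CG}. The reduction to a renewal equation is due to Kingman~\cite{K78} in discrete time, see also~\cite{DM13}. Log-convexity is a classical route to ratio limits in renewal theory, and to our knowledge it is the one he followed. That renewal sequences and densities inherit monotonicity and log-convexity is known in greater generality~\cite{BE53,B80,HF91}. Lemma~\ref{lem:holder} is a form of Davydov's covariance inequality~\cite{D68}. Betz, Dereich and M\"orters~\cite{BDM18} point out that Kingman's arguments apply to a different continuous time model on $[0,1]$, and other proofs of Kingman's discrete time theorem were given by Yuan~\cite{Y17} and H\'enard~\cite{H24}. No result of these works is used below.

\medskip

Section~\ref{sec:renewal} studies the renewal equation. Theorem~\ref{th:lin} is proved in Section~\ref{sec:lin}, and Theorem~\ref{th:nonlin} in Section~\ref{sec:nonlin}.

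\section{A related renewal equation}\label{sec:renewal}

\subsection{Explicit solution}

Let $u_0\in\M(1/(1+a))$, a space which contains all the initial data above. A solution of~\eqref{eq:lin} is a family $(u_t)_{t>0}$ of finite measures whose mass $m(t)=\la u_t,\1\ra$ is locally integrable on $[0,\infty)$ and which satisfies
\begin{equation}\label{eq:duhamel}
u_t=\e^{-at}u_0+Q\int_0^t\e^{-a(t-s)}m(s)\,ds .
\end{equation}
The density of $u_t$ with respect to $|u_0|+dx$ is then absolutely continuous in $t$ and solves~\eqref{eq:lin} at each point $x$. This is the meaning of the pointwise computations below.

Integrating~\eqref{eq:duhamel} over $\X$ gives the renewal equation
\[
m=g+k*m,\qquad g(t)=\la u_0,\e^{-at}\ra,\qquad k(t)=\la Q,\e^{-at}\ra,
\]
where $*$ is the convolution on $[0,\infty)$. The function $g$ is locally integrable because $\int_0^T\e^{-at}dt\leq(1+T)/(1+a)$, and $0<k\leq1$. Hence there is a unique solution, namely
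\begin{equation}\label{eq:m}
m=g+R*g,\qquad R=\sum_{n\geq1}k^{*n}.
\end{equation}
The resolvent $R$ is continuous, $R(0)=1$ and $k(t)\leq R(t)\leq\e^t$. For $u_0=Q$ we have $g=k$ and $m=R$.

By uniqueness, $u_t=u_0M_t$ defines a positive semigroup. With $e_x(t)=\e^{-a(x)t}$, formulas~\eqref{eq:duhamel} and~\eqref{eq:m} say that $u_0M_t=\int u_0(dx)\,\delta_xM_t$, where
\begin{equation}\label{eq:kernel}
\delta_xM_t(dy)=e_x(t)\,\delta_x(dy)+\big(e_x*e_y+R*e_x*e_y\big)(t)\,Q(y)\,dy .
\end{equation}
In particular, \emph{the measure $Q(x)dx\,\delta_xM_t(dy)$ is symmetric in $(x,y)$.}

We record two more consequences of~\eqref{eq:m}. For $u_0\geq0$ we have $m(1)\leq g(1)+\e\int_0^1g$. Since $\e^{-a}\leq1/(1+a)$ and $1+2\e<7$, this gives for any $u_0$ the smoothing estimate
\begin{equation}\label{eq:smooth}
\|u_0M_1\|_\TV\leq7\,\|u_0\|_{\M(1/(1+a))}.
\end{equation}
If $u_0\in\P(\X)$, then $g$ and $k$ are bounded, monotone, and smooth on $(0,\infty)$. So $m$ is positive, locally absolutely continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with
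\begin{equation}\label{eq:m'}
m'=m+g'+k'*m=m-\la u_t,a\ra .
\end{equation}

\subsection{Log-convexity}

\begin{lem}\label{lem:R}
If $\rho\leq1$, then $R$ is log-convex and non-increasing. If $\rho<1$, then $\int_0^\infty R=\rho/(1-\rho)$. If $\rho=1$, then $R(t)\to1/\alpha$, where $1/\infty=0$.
\end{lem}

\begin{proof}
Let $\phi_t(x)=\la\delta_xM_t,\1\ra$. By symmetry $QM_s=\phi_sQ$, so that
\[
R(s+t)=\la QM_s,\phi_t\ra=\int_\X\phi_s\phi_t\,Q .
\]
The Cauchy--Schwarz inequality gives $R(s+t)^2\leq R(2s)R(2t)$, and the continuous function $\log R$ is convex. For $z>0$, the Laplace transforms of $k$ and $R$ are
\[
\hat k(z)=\int_\X\frac Q{z+a}<1,\qquad \hat R(z)=\frac{\hat k(z)}{1-\hat k(z)}<\infty .
\]
A convex function which increases somewhere grows at least linearly, so the finiteness of $\hat R(z)$ for all $z>0$ forces $\log R$ to be non-increasing. Now let $z\to0$. If $\rho<1$, we get the value of $\int_0^\infty R$. If $\rho=1$, then $(1-\hat k(z))/z=\int_\X\frac{Q}{a(z+a)}\to\alpha$, whence $\lim_{t\to\infty}R(t)=\lim_{z\to0}z\hat R(z)=1/\alpha$.
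\end{proof}

\begin{lem}\label{lem:ratio}
Let $\rho\leq1$, and let $u_0\in\P(\X)$ charge $\{a<\epsilon\}$ for every $\epsilon>0$. Then $m'(t)/m(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Both $F=R$ and $F=g$ are log-convex and non-increasing, with $F(0)=1$; for $g$, log-convexity is H\"older's inequality. Therefore, for $c\geq1$ and $0\leq s\leq t$,
\[
F(t)^{c-1}F(s)\leq F(s)^c\leq F(cs)\leq F(s).
\]
Inserting this in $m(ct)=g(ct)+c\int_0^tR(cs)\,g(c(t-s))\,ds$, we find
\[
\big(g(t)R(t)\big)^{c-1}m(t)\leq m(ct)\leq c\,m(t).
\]
The three terms coincide at $c=1$. Comparing their right derivatives there gives
\[
\frac{\log g(t)+\log R(t)}{t}\leq\frac{m'(t)}{m(t)}\leq\frac1t .
\]
The left-hand side tends to $0$. Indeed, for every $\epsilon>0$ we have $g(t)\geq\e^{-\epsilon t}u_0(\{a<\epsilon\})$ and $R(t)\geq k(t)\geq\e^{-\epsilon t}\int_{\{a<\epsilon\}}Q$, and the last integral is positive by the standing assumptions.
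\end{proof}

\section{The linear equation}\label{sec:lin}

\subsection{Reduction to Dirac masses}

Until Section~\ref{ssec:deg} we suppose that $\rho\geq1$ and $\alpha<\infty$, and we set $S_t=\e^{-\lambda t}M_t$. Since $b\gamma=Q$ and $\la\gamma,\1\ra=1$, we have $\gamma S_t=\gamma$, and so $w_t=w_0S_t$. For a nonnegative $\mu\in\M(h)$, Equation~\eqref{eq:lin} reads
\[
\mu S_t+b\int_0^t\mu S_s\,ds=\mu+Q\int_0^t\la\mu S_s,\1\ra\,ds .
\]
Integrating against $1/b$ and using $\int_\X Q/b=1$, we get $\la\mu S_t,h\ra=\la\mu,h\ra$. By linearity this holds on all of $\M(h)$. Thus, for every $x$ with $b(x)>0$,
\[
P_t(x,dy)=\frac{h(y)}{h(x)}\,\delta_xS_t(dy)
\]
is a probability measure. Put
\[
K_t(x,\cdot)=P_t(x,\cdot)-\pi,\qquad D_t(x)=\|K_t(x,\cdot)\|_\TV\leq2 .
\]
For $u_0\in\M(h)$ we have $hw_t=\int h(x)u_0(dx)K_t(x,\cdot)$. From this, and from~\eqref{eq:smooth} with $1/(1+a)\leq\alpha h$, we obtain
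\begin{equation}\label{eq:basic}
\|w_t\|_1\leq\la|u_0|,hD_t\ra,\qquad\|w_{t+1}\|_\TV\leq7\alpha\,\|w_t\|_1 .
\end{equation}
The function $D_t$ controls the other norms as well.

\begin{lem}\label{lem:holder}
Let $1\leq p\leq r\leq\infty$ and $\theta=1/p-1/r$. If $\|u_0\|_r<\infty$, then
\[
\|w_t\|_p\leq(\sup D_t)^{1-\theta}\,\la\pi,D_t\ra^{\theta}\,\|w_0\|_r .
\]
\end{lem}

\begin{proof}
For $r=1$, apply the first bound of~\eqref{eq:basic} with $w_0$ in place of $u_0$. For $r>1$, let $f=w_0/\gamma$. Since $\pi=\alpha h^2Q$, the signed measure $\pi(dx)K_t(x,dy)$ is symmetric. Hence $w_t/\gamma=K_tf$, where $K_tf(x)=\int f(y)K_t(x,dy)$, and both marginals of $\nu=\pi(dx)|K_t|(x,dy)$ are equal to $D_t\pi$. Let $p'$ be the conjugate exponent of $p$, so that $1/p'+1/r+\theta=1$. For $\varphi\in L^{p'}(\pi)$, H\"older's inequality with three factors gives
\[
\Big|\int\varphi\,K_tf\,d\pi\Big|\leq\iint|\varphi(x)|\,|f(y)|\,d\nu\leq\|\varphi\|_{L^{p'}(D_t\pi)}\,\|f\|_{L^r(D_t\pi)}\,\la\pi,D_t\ra^\theta .
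\]
Bound $D_t$ by its supremum in the two norms, and take the supremum over $\|\varphi\|_{L^{p'}(\pi)}\leq1$.
\end{proof}

It remains to estimate $D_t$.

\subsection{Geometric convergence}

\begin{proof}[Proof of Theorem~\ref{th:lin}-(1)]
From $\partial_tw_t=-bw_t+\la w_t,\1\ra Q$ we get $\partial_t|w_t|\leq-b|w_t|+|\la w_t,\1\ra|\,Q$. We may integrate this against $1/b$, because $\la|\partial_tw_t|,1/b\ra\leq2\|w_t\|_\TV$ is locally integrable in time. As $\la w_t,1/b\ra=0$ and $1-\lambda/b\geq0$, we find for almost every $t$
\[
\frac d{dt}\la|w_t|,1/b\ra\leq-\la|w_t|,\1\ra+\big|\la w_t,1-\lambda/b\ra\big|\leq-\lambda\la|w_t|,1/b\ra .
\]
This is the case $p=1$. With $u_0=\delta_x/h(x)$ it gives $D_t(x)\leq2\e^{-\lambda t}$, and Lemma~\ref{lem:holder} with $r=p$ yields the constant $2$ for every $p$. On $L^2(\pi)$ the operator $K_t$ is self-adjoint and $K_t^n=K_{nt}$. So $\|K_t\|=\|K_{nt}\|^{1/n}\leq2^{1/n}\e^{-\lambda t}$ for all $n$, which gives $C_2=1$.
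\end{proof}

\subsection{Algebraic convergence}

\begin{proof}[Proof of Theorem~\ref{th:lin}-(2)]
Here $\lambda=0$, and $R\geq1/\alpha$ by Lemma~\ref{lem:R}. For $x,y\neq0$ it follows that
\[
(R*e_x*e_y)(t)\geq\frac1\alpha\int_0^{t/2}e_x(s)\,ds\int_0^{t/2}e_y(s)\,ds .
\]
Since $h(y)/h(x)=a(x)/a(y)$ and $\pi=Q/(\alpha a^2)$, formula~\eqref{eq:kernel} gives
\[
P_t(x,dy)\geq\big(1-\e^{-a(x)t/2}\big)\big(1-\e^{-a(y)t/2}\big)\,\pi(dy).
\]
The measures $P_t(x,\cdot)$ and $\pi$ have the same mass, so $D_t(x)$ is twice the mass of $(\pi-P_t(x,\cdot))_+$. Therefore
\begin{equation}\label{eq:D}
D_t(x)\leq2\,\e^{-a(x)t/2}+2\,\la\pi,\e^{-at/2}\ra .
\end{equation}
Item (a) follows from~\eqref{eq:D} and~\eqref{eq:basic} by dominated convergence. For (a'), formula~\eqref{eq:kernel} gives $\delta_0M_t=\delta_0+\int_0^tQM_s\,ds$, and $QM_s\to\la Q,h\ra\gamma=\gamma/\alpha$ in total variation by (a).

If $1/a\in L^{1+q}(Q)$, then $a^{1-q}\in L^1(\pi)$. As $\e^{-at/2}\leq C(1+a^{1-q})(1+t)^{1-q}$, we get from~\eqref{eq:D}
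\[
D_t\leq C(1+a^{1-q})(1+t)^{1-q},\qquad\la\pi,D_t\ra\leq C(1+t)^{1-q}.
\]
The first bound and~\eqref{eq:basic} give (b). The second bound and Lemma~\ref{lem:holder} give (c).
\end{proof}

\subsection{Degenerate convergence}\label{ssec:deg}

\begin{proof}[Proof of Theorem~\ref{th:lin}-(3)]
By linearity we may take $u_0\geq0$. In case (a), $g$ is non-increasing and $\int_0^\infty g=\la u_0,1/a\ra<\infty$, while $R$ decreases to $0$. So $\|u_t\|_\TV=g(t)+R*g(t)\to0$ by dominated convergence.

In case (b), $g$ is bounded and tends to $c=u_0(\{0\})$, while $\int_0^\infty R=\rho/(1-\rho)$. So $m$ is bounded and tends to $c/(1-\rho)$. By dominated convergence, the two terms of~\eqref{eq:duhamel} tend in total variation to $c\,\delta_0$ and $\frac c{1-\rho}\,Q/a$.
\end{proof}

\begin{Rq}[One cannot take $C_p=1$ for $1<p<2$]\label{rq:constant}
Let $\X=[-\frac12,\frac12]$ and let $\tilde a$ satisfy {\bf(H$a$)}. Choose $\lambda=1/\int(1+\tilde a)$, $a=\lambda\tilde a$ and $Q=\lambda+a$, so that $\rho>1$ and $\gamma=\1$. Let $w_0=f$ be bounded with $\int f/(1+\tilde a)=0$, and let $\psi=|f|^{p-1}\sign f$. Using $\partial_tw_t=b\,(\int w_t-w_t)$ and $\int f=\int fa/b$, we compute
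\[
J:=\frac{\alpha}{p}\,\frac{d}{dt}\Big|_{t=0}\e^{p\lambda t}\|w_t\|_p^p=\int\frac{\tilde a}{1+\tilde a}\,f\,\Big(\int\psi-\psi\Big).
\]
The constant $C_p=1$ would force $J\leq0$. Cut $\X$ into three intervals of lengths $\frac14,\frac12,\frac14$, on which $\tilde a$ takes the values $0,0,1$ and $f$ the values $-2-\frac\eta2,\,1,\,\eta$. Then $\int f/(1+\tilde a)=0$ and the right-hand side equals $\frac\eta8(\int\psi-\eta^{p-1})$. This is positive for small $\eta>0$, because $\int\psi\to(2-2^{p-1})/4>0$ as $\eta\to0$. Now approximate this $\tilde a$, boundedly and almost everywhere, by functions satisfying {\bf(H$a$)}, and shift $f$ by the small constant that restores $\int f/(1+\tilde a)=0$. By dominated convergence we still have $J>0$.
\end{Rq}

\section{The nonlinear equation}\label{sec:nonlin}

A solution of~\eqref{eq:hoc} is a continuous curve in $\P(\X)$ for which $\sigma(t)=1-\la v_t,a\ra$ is locally integrable and
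\begin{equation}\label{eq:mild}
v_t=\e^{-at}v_0+\int_0^t\e^{-a(t-s)}\big(Q-\sigma(s)v_s\big)\,ds .
\end{equation}
Multiplication by $\exp\int_0^t\sigma$ turns such a curve into a solution of~\eqref{eq:lin}. Conversely, by~\eqref{eq:m'}, dividing $u_t=v_0M_t$ by its mass gives a solution of~\eqref{eq:hoc}. So there is exactly one solution, and
\[
v_t=u_t/m(t),\qquad\sigma=m'/m .
\]

\begin{proof}[Proof of Theorem~\ref{th:nonlin}-(1), (2b) and (2c)]
Take $u_0=v_0$, and $p=1$ in case (2b). We have
\[
v_t-\gamma=\frac{w_t-\la w_t,\1\ra\gamma}{\e^{-\lambda t}m(t)},\qquad\e^{-\lambda t}m(t)=\la v_0,h\ra+\la w_t,\1\ra .
\]
The function $t\mapsto\la w_t,\1\ra$ is continuous on $[0,\infty)$, and $|\la w_t,\1\ra|\leq7\alpha\|w_{t-1}\|_p$ for $t\geq1$ by~\eqref{eq:basic}. By Theorem~\ref{th:lin}, the numerator therefore decays at the announced rate in the norm $\|\cdot\|_p$. The denominator is continuous, positive, and tends to $\la v_0,h\ra>0$, so it is bounded away from zero.
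\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonlin}-(2a) and (3)]
Let $\rho\leq1$. By~\eqref{eq:duhamel}, $v_1$ dominates a strictly positive density, so it charges every set $\{a<\epsilon\}$. Lemma~\ref{lem:ratio}, applied from time $1$ on, shows that $\sigma(t)\to0$. On $\X\setminus\{0\}$, where $\gamma=Q/a$, Equation~\eqref{eq:mild} reads
\[
v_t-\gamma=\e^{-at}(v_0-\gamma)-\int_0^t\e^{-a(t-s)}\sigma(s)\,v_s\,ds .
\]
Consequently, for every $\epsilon>0$,
\[
|v_t-\gamma|(\{a\geq\epsilon\})\leq2\,\e^{-\epsilon t}+\int_0^t\e^{-\epsilon(t-s)}|\sigma(s)|\,ds\xrightarrow[t\to\infty]{}0 .
\]
Since $v_t$ and $\gamma$ are probability measures, we also get $v_t(\{a<\epsilon\})\to\gamma(\{a<\epsilon\})$.

If $\rho=1$, this gives $\limsup_t\|v_t-\gamma\|_\TV\leq2\gamma(\{a<\epsilon\})$, which tends to $0$ with $\epsilon$ because $\gamma(\{0\})=0$. If $\rho<1$ and $f$ is bounded and continuous, then
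\[
\limsup_{t\to\infty}|\la v_t-\gamma,f\ra|=\limsup_{t\to\infty}|\la v_t-\gamma,f-f(0)\ra|\leq2\sup_{\{a<\epsilon\}}|f-f(0)| ,
\]
which tends to $0$ with $\epsilon$ under~\eqref{eq:sep}.
\end{proof}

\begin{Rq}[Trait spaces that are not closed]\label{rq:closed}
Growth of $a$ as $|x|\to\infty$ cannot replace~\eqref{eq:sep} for an arbitrary measurable $\X$. Take $\X=\R\setminus\{2\}$, $a(x)=A\min(|x|,|x-2|)^{1/4}$, and let $v_0=Q$ be a Gaussian density centered at $1$. Then $Q/a^2$ is integrable, and $\rho<1$ for large $A$. By~\eqref{eq:duhamel}, $v_t$ is symmetric about $1$, so the open set $\{x<1\}$ has mass $\frac12$ at all times. Its mass under $\gamma$ is $1-\frac\rho2>\frac12$. Hence $v_t$ does not converge narrowly to $\gamma$, even in Ces\`aro mean.
\end{Rq}

\end{document}
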